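# Effective degeneracy of integral points with almost as many places as boundary divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin proved that the $S$-integral points on the complement of $n$ ample divisors, any $m$ of which meet in a finite set, are effectively degenerate if $(m-1)|S|<n$ and enough units exist. Under the same hypotheses we lower the coefficient of $|S|$ in every dimension $d\ge 3$, at the cost of an additive constant. If the divisors have no common components, the condition becomes $|S|+c(m,d)<n$. For divisors in general position we need no units and obtain a height inequality uniform in the field and in $S$. For numerically proportional divisors it holds for $|S|\le n-d$, and this range is optimal. We also prove effective finiteness in every dimension under the "matching" inequality of Bajpai and Bennett, about which Levin asked.

## 1. Introduction

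Let $X$ be a nonsingular, geometrically irreducible projective variety of dimension $d\ge2$ over a number field $k$. Let $D_1,\dots,D_n$ be ample effective divisors over $k$, and let $D=\sum D_i$. The $D_i$ are *in general position* if any $d+1$ of them have empty intersection. We write

- $e$ for the largest number of the $D_i$ that share an irreducible component;
- $r$ for the rank of the group they generate modulo numerical equivalence.

Fix nonnegative local heights $\lambda_{i,v}$ for the $D_i$. Let $S$ be a finite set of places of $k$ containing the archimedean ones. A set $R\subset(X\setminus D)(k)$ is *$S$-integral* if $\sum_i\lambda_{i,v}\le c_v$ on $R$ for all $v\notin S$, with constants $c_v$ that are almost all zero. In statements about effectivity, varieties and divisors are given by equations, and the $c_v$ are given.

### 1.1. Known results

If any $q+1$ of the $D_i$ have empty intersection and $q|S|<n$, then $R$ is finite and computable, by Runge's method [Le1]. The main theorem of [Le2] uses the following hypothesis, where $m\le n$.

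**(L)** Any $m$ of the $D_i$ meet in a finite set. For each point $Q$ lying on $m$ of them, there is a nonconstant $\phi_Q\in k(X)$ whose zeros and poles lie in $D$ and avoid $Q$.

**Theorem (Levin).** *If (L) holds and $(m-1)|S|<n$, then $R$ lies in an effectively computable proper closed subset of $X$.*

The subsequent results known to me are these.

- Le Fourn [LF1, LF2] refined both methods. In particular, he relaxed their conditions for points that are also assumed to stay away from an auxiliary closed subset.
- Garcia-Fritz and Pasten [GP] gave a degeneracy criterion for $n=d$ and $|S|=1$.
- Bajpai and Bennett [BB] (see also [Ba]) treated planes in general position in $\mathbb P^3$ when $3|S|<2n$. This includes five-term unit equations with $|S|\le3$. For hyperplanes in $\mathbb P^d$ their method of "matching" applies when $d|S|<2n$, but they note that it need not leave enough independent equations to conclude. Levin [Le2] asked how far this method extends to his setting.

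For $d\ge3$ and divisors in general position, with no extra assumption on the points, these results confine $|S|$ to a fixed proper fraction of $n$.

### 1.2. New results

Put
$$\kappa(\ell,s)=\min\Big\{\tfrac14\ell^2d(d-1),\ (\ell-e)\sqrt{e\,d(d-1)s}\Big\}.$$

**Theorem 1.** *Assume (L). Then $R$ lies in an effectively computable proper closed subset of $X$ if*
$$e|S|+\kappa(m-1,|S|)<n.$$
*If $m=d\ge3$, it also suffices that $|S|+\tfrac12d(3d-5)<n$.*

Cutting a positive-dimensional closed set by an ample divisor lowers its dimension by at most one. Hence (L) forces $e\le m-d+1$. So for $d\ge3$ the coefficient of $|S|$ is always smaller than Levin's, and our lower bound for $n$ is smaller than his as soon as $|S|>e\,d(d-1)$. For example, when $d=m=3$, his range $|S|<n/2$ becomes $|S|\le n-7$.

Theorem 1 rests on an inequality that does not need (L). Let $K/k$ be finite, $S$ any finite set of places of $K$, and $P\in(X\setminus D)(K)$. With absolute normalizations, put
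$$h_D(P)=\sum_v\sum_i\lambda_{i,v}(P),\qquad N_S(P)=\sum_{v\notin S}\sum_i\lambda_{i,v}(P).$$
Given $\ell<n$, let $\mu_v(P)$ be the $(\ell+1)$-th largest of $\lambda_{1,v}(P),\dots,\lambda_{n,v}(P)$.

**Theorem 2.** *Let $s\ge1$ and $\ell<n$. Assume one of the following.*

*(a) $\ell\ge e$ and $n>es+\kappa(\ell,s)$.*

*(b) $2\le\ell\le d$, any $\ell$ of the $D_i$ meet in codimension $\ell$, and $n>s+d(d-1)+\sum_{j=3}^{\ell}(d-j+1)$.*

*(c) $\ell=d$, the $D_i$ are in general position, and $n\ge s+d+r-1$.*

*Then one can compute a constant $C$ and a proper closed subset $Z\supset\operatorname{Supp}D$ such that*
$$h_D(P)\le C\Big(1+N_S(P)+\sum_{v\in S}\mu_v(P)\Big)\tag{1}$$
*for all $K$, all $S$ with $|S|\le s$, and all $P\in(X\setminus Z)(K)$.*

In general position with $\ell=d$, the last sum in (1) is bounded. This gives:

**Corollary.** *Let the $D_i$ be in general position, and suppose that*
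$$s<n-\tfrac12(d-1)(3d-2)\qquad\text{or}\qquad s\le n-d-r+1 .$$
*Then $h_D\le C(1+N_S)$ outside a computable proper closed subset, with $C$ computable, uniformly in $K$ and in $S$ with $|S|\le s$. In particular, $S$-integral sets are effectively degenerate.*

For hypersurfaces in $\mathbb P^d$ the range is $s\le n-d$. Section 6 shows that the inequality can fail for $s=n-d+1$.

Our last result gives finiteness.

**Theorem 3.** *Let $V\subset\mathbb P^{n-1}$ be a closed subset over $k$, no geometric point of which has more than $q$ zero coordinates. Let $R\subset V(k)$ be $S$-integral with respect to the coordinate hyperplanes. Suppose that $|S|\ge2$ and $q|S|<2n$.*

*Then each $x\in R$ outside a computable finite set has the following property. There is an index set $I$ with $n-q\le|I|\le q$ such that replacing the $x_i$, $i\in I$, by $0$ gives a point of $V$.*

*In particular, $R$ lies in a computable finite set if $n>2q$, which is automatic when $|S|\ge4$.*

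Suppose the $D_i$ generate a group of rank one in $\operatorname{Pic}X$ and any $q+1$ of them have empty intersection. Linearly equivalent multiples of them then define a finite map $X\to\mathbb P^{n-1}$. So for $|S|\ge4$, Theorem 3 doubles Runge's range for effective finiteness, from $q|S|<n$ to $q|S|<2n$. For hyperplanes in general position it establishes the range $d|S|<2n$ for every $d$. The case $q=3$, $n=5$ recovers the five-term theorem of [BB].

### 1.3. Credit and limitations

Filtrations by monomial ideals come from Corvaja–Zannier [CZ] and Autissier [Au]. Section counting is used for GCD bounds in [GP]. The proof of (c) adapts the idea behind Habegger's effective bounded height theorem [Ha]. When numerical and linear equivalence agree on the span of the $D_i$, the degeneracy consequence of (c) for fixed $S$ can also be derived from his theorem. Section 7 follows Levin, and the count in Section 8 is that of [BB].

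Our $Z$ and $C$ come from a terminating algorithm, whereas Levin describes the positive-dimensional part of his exceptional set explicitly. For small $|S|$ his condition can be the less restrictive one. For $d=m=2$, Theorem 1 gives exactly his range.

## 2. Standard tools

**Heights** [Si]. Local heights are additive in the divisor, and the global height $h_G$ depends only on the linear equivalence class of $G$. For effective divisors,
$$\mathcal O(-G)\subset\sum_j\mathcal O(-G_j)\quad\Longrightarrow\quad\lambda_{G,v}\ge\min_j\lambda_{G_j,v}.\tag{2}$$
These statements hold up to errors whose sum over all places is bounded independently of $K$ and $P$. The bounds are computable from the equations, by the Nullstellensatz.

**Siu's inequality** [Laz, Theorem 2.2.15]. If $A,B$ are nef $\mathbb Q$-divisors on a projective variety of dimension $j$ and $A^j>jA^{j-1}B$, then $A-B$ is big.

**Linear forms in logarithms** [Ma, Yu]. Fix a finite set of places $S'$ of $k$, a place $v$ extended to $\bar k$, and an integer $\Delta$. There is a computable $C$ such that
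$$\log|\alpha u-1|_v\ge-C\,(1+h(\alpha))\log(2+h(u))\tag{3}$$
whenever $u$ is an $S'$-unit of $k$, $\alpha\ne0$ has degree at most $\Delta$, and $\alpha u\ne1$.

## 3. Reduction of Theorem 2 to geometry

Multiplying all the $D_i$ by one integer, we assume they are very ample. Let $\mathbb N=\{0,1,2,\dots\}$ and $\mathbf 1=(1,\dots,1)$. For $c\in\mathbb Z^n$ write $D(c)=\sum c_iD_i$.

Let $W$ be the set of nonnegative real $n\times s$ matrices $w=(w_{i\nu})$ with at most $\ell$ nonzero entries in each column $w_\nu$. Put $\bar w=\sum_\nu w_\nu$. We write $|\cdot|$ for the sum of the absolute values of the entries of a matrix or vector.

A *certificate* consists of a vector $c\in\mathbb Z^n$, an effective divisor $G\sim D(c)$ over $k$, and nonempty finite sets $A_1,\dots,A_s\subset\mathbb N^n$ such that
$$\mathcal O(-G)\subset\sum_{a\in A_\nu}\mathcal O(-D(a))\qquad(1\le\nu\le s).$$
Its *gain* is the homogeneous piecewise linear function
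$$g(w)=\sum_\nu\min_{a\in A_\nu}\langle a,w_\nu\rangle-\langle c,\bar w\rangle .$$
Call a nonzero $w\in W$ *good* if some certificate has $g(w)>0$, and *bad* otherwise.

**Lemma 4.** *If there is no bad matrix, the conclusion of Theorem 2 holds.*

*Proof.* The set $\{w\in W:|w|=1\}$ is compact. So there are finitely many certificates, with gains $g_1,\dots,g_u$, and a rational $\eta>0$, such that $\max_jg_j(w)\ge\eta|w|$ on $W$.

These data can be computed. Certificates can be enumerated: write $G=D(c)+\operatorname{div}f$ with $f\in k(X)^*$, and test the conditions by ideal membership. For each initial segment of the enumeration, compute the minimum of $\max_j g_j$ on $\{w\in W:|w|=1\}$ by finitely many rational linear programs. Stop when it is positive.

Let $Z$ be the union of the supports of $D$ and of the divisors $G$ of these certificates. For $P\notin Z$ form the matrix $\lambda=(\lambda_{i,v}(P))_{i,\,v\in S}$, padded with zero columns. For each of our certificates, (2) gives
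$$\sum_{v\in S}\min_{a\in A_v}\langle a,\lambda_v\rangle\le h_G(P)+O(1)=\langle c,\bar\lambda\rangle+O(1+N_S(P)).$$
Thus $g_j(\lambda)\le O(1+N_S(P))$ for all $j$.

Obtain $\lambda'\in W$ by keeping only the $\ell$ largest entries in each column of $\lambda$. Then $|\lambda-\lambda'|\le n\sum_{v\in S}\mu_v(P)$. The $g_j$ are Lipschitz, so
$$\eta|\lambda'|\le\max_jg_j(\lambda')\le O\Big(1+N_S(P)+\sum_{v\in S}\mu_v(P)\Big).$$
Since $h_D(P)=|\lambda|+N_S(P)$, this proves (1). ∎

Until the end of the proof of Theorem 2, **suppose that $w$ is bad**. We seek a contradiction, so effectivity plays no further role. Define ideal sheaves
$$\mathcal I_\nu(t)=\sum_{a\in\mathbb N^n,\ \langle a,w_\nu\rangle\ge t}\mathcal O(-D(a)).$$
They satisfy $\mathcal I_\nu(t)\mathcal I_\nu(t')\subset\mathcal I_\nu(t+t')$, and each equals a finite subsum. Badness therefore implies:

**(B)** If a nonzero section of $\mathcal O(D(c))$ lies in $\mathcal O(D(c))\otimes\mathcal I_\nu(t_\nu)$ for every $\nu$, then $\sum_\nu t_\nu\le\langle c,\bar w\rangle$.

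Such a section exists over $k$ if it exists over $\bar k$, so we may work over $\bar k$.

Taking all $t_\nu=0$ shows that $\langle c,\bar w\rangle\ge0$ whenever $D(c)$ is ample. Apply this, with $N$ large, to $ND_i-D$, and to $D\pm ND(c)$ where $D(c)$ is numerically trivial. We obtain
$$\bar w_i>0\ \text{ for all } i,\qquad \langle c,\bar w\rangle=0\ \text{ if }D(c)\equiv0.\tag{4}$$

## 4. Counting vanishing conditions

Let $G_1,\dots,G_j$ be very ample effective divisors whose scheme-theoretic intersection $Y$ has codimension $j\le d$. For $\omega\in\mathbb R_{>0}^j$ put
$$\mathcal J(t)=\sum_{a\in\mathbb N^j,\ \langle a,\omega\rangle\ge t}\mathcal O\Big(-\sum a_iG_i\Big).$$

**Lemma 5.** *For every line bundle $\mathcal M$ and all $t<t'$,*
$$h^0(\mathcal M\otimes\mathcal J(t))-h^0(\mathcal M\otimes\mathcal J(t'))\le\#\{a\in\mathbb N^j:t\le\langle a,\omega\rangle<t'\}\cdot h^0(Y,\mathcal M).$$

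*Proof.* Away from $Y$ both ideals are trivial. At $x\in Y$, local equations of the $G_i$ form a regular sequence. They therefore define a faithfully flat map
$$\bar k[T_1,\dots,T_j]_{(T_1,\dots,T_j)}\to\mathcal O_{X,x}.\tag{5}$$

Pass from $\mathcal J(t')$ to $\mathcal J(t)$ by adjoining the exponents $a$ one at a time, in order of decreasing weight. For the corresponding monomial ideals in $\bar k[T]$, each successive quotient is $\bar k[T]/(T_1,\dots,T_j)$, generated by $T^a$. By flatness, the successive quotient on $X$ is $\mathcal O_Y(-\sum a_iG_i)$.

Finally, $h^0(Y,\mathcal M(-\sum a_iG_i))\le h^0(Y,\mathcal M)$. To see this, multiply by a section of $\mathcal O(\sum a_iG_i)$ that vanishes at no associated point of $Y$. ∎

## 5. Cases (a) and (b)

### 5.1. A polarization adapted to $w$

Let $\Pi$ be the convex hull of the numerical classes $D_i/\bar w_i$. It is a compact set of ample classes. The classes $D(c)/\langle c,\bar w\rangle$ with $0\ne c\in\mathbb N^n$ form a dense subset. Choose $L_0\in\Pi$ maximizing $L_0^d$.

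**Lemma 6.** *For $1\le j\le d$ and $E_1,\dots,E_j\in\Pi$, we have $E_1\cdots E_jL_0^{d-j}\le j!\,L_0^d$.*

*Proof.* For any ample classes $E_1,\dots,E_j,L$ we have the known inequality
$$E_1\cdots E_jL^{d-j}\le j\,\frac{E_jL^{d-1}}{L^d}\;E_1\cdots E_{j-1}L^{d-j+1}.\tag{6}$$
To prove it, we may assume by continuity and scaling that all the classes are very ample. Restrict to an intersection of $d-j$ general members of $|L|$. By Siu's inequality, $\tau L-E_j$ is big there for every rational $\tau>jE_jL^{d-1}/L^d$. Intersecting with $E_1\cdots E_{j-1}$ gives (6).

For $E\in\Pi$, the derivative of $(L_0+t(E-L_0))^d$ at $t=0$ is nonpositive. Hence $EL_0^{d-1}\le L_0^d$. Now apply (6) repeatedly. ∎

### 5.2. The main estimate

Say that an effective divisor $G$ *has slope $\pi>0$ at $\nu$* if, for some nonzero $c\in\mathbb N^n$,
$$G\sim D(c)\quad\text{and}\quad\mathcal O(-G)\subset\mathcal I_\nu(\pi\langle c,\bar w\rangle).$$
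Write $(d)_j=d(d-1)\cdots(d-j+1)$.

**Proposition 7.** *Suppose that for each $\nu$ in some subset of $\{1,\dots,s\}$ we are given $j=j_\nu\in\{2,\dots,d\}$ divisors that meet in codimension $j$ and have slopes $\pi_1,\dots,\pi_j$ at $\nu$. Define $t_\nu>0$ by*
$$(d)_j\,t_\nu^{\,j-1}=\pi_1\cdots\pi_j,$$
*and put $t_\nu=0$ for the other $\nu$. Then $\sum_\nu t_\nu\le1$.*

*Proof.* Suppose that $\tau=\sum t_\nu>1$. Choose $0<\theta<1$ with $\theta^2\tau<1<\theta\tau$. Take a nonzero $c\in\mathbb N^n$, and put $\eta=\langle c,\bar w\rangle$ and $L=D(c)/\eta$.

Fix $\nu$ in the subset. Let its divisors be $G_i\sim D(c^{(i)})$, and put $\gamma_i=\langle c^{(i)},\bar w\rangle$ and $E_i=G_i/\gamma_i\in\Pi$. With the weights $\omega_i=\pi_i\gamma_i$ we have $\mathcal J(t)\subset\mathcal I_\nu(t)$.

Require a section of $\mathcal O(ND(c))$ to lie in $\mathcal I_\nu(N\eta\theta t_\nu)$. By Lemma 5 and asymptotic Riemann–Roch on $Y$, as $N\to\infty$ this imposes at most
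$$(1+o(1))\,\frac{(N\eta\theta t_\nu)^j}{j!\prod\pi_i\gamma_i}\cdot\frac{(N\eta)^{d-j}\,G_1\cdots G_jL^{d-j}}{(d-j)!}$$
linear conditions. Divide this by $h^0(ND(c))\sim(N\eta)^dL^d/d!$. The ratio tends to
$$\theta^jt_\nu\,\frac{E_1\cdots E_jL^{d-j}}{j!\,L^d}.$$

At $L=L_0$ this expression is at most $\theta^2t_\nu$, by Lemma 6. So if $c$ is chosen with $L$ close enough to $L_0$, these limits have sum less than $1$. For large $N$, a nonzero section then satisfies the conditions for all $\nu$ at once. By (B), $N\eta\theta\tau\le N\eta$, which contradicts $\theta\tau>1$. ∎

Put $p_{i\nu}=w_{i\nu}/\bar w_i\in[0,1]$. If $p_{i\nu}>0$, then $D_i$ has slope $p_{i\nu}$ at $\nu$. Each row of $(p_{i\nu})$ has sum $1$, so
$$n=\sum_\nu\sum_ip_{i\nu}.\tag{7}$$
When considering one column, we renumber the divisors so that its entries are $p_1\ge p_2\ge\cdots$.

### 5.3. Case (a)

For the column $\nu$ put $x_\nu=p_1$ and $y_\nu=p_{e+1}$.

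Suppose that $y_\nu>0$. Let $b_i=\lceil N/\bar w_i\rceil$ for $2\le i\le e+1$. Consider the members of $|\sum_{i=2}^{e+1}b_iD_i|$ whose ideal is contained in $\sum_{i=2}^{e+1}\mathcal O(-b_iD_i)$. Because the $D_i$ are very ample, this linear system has base locus $D_2\cap\dots\cap D_{e+1}$. By the definition of $e$, that locus contains no component of $D_1$.

A general member therefore meets $D_1$ in codimension $2$. At $\nu$ it has slope
$$\frac{\min_ib_iw_{i\nu}}{\sum_ib_i\bar w_i},$$
which tends to $y_\nu/e$ as $N\to\infty$. Proposition 7 with $j=2$ gives, in the limit,
$$\sum_\nu x_\nu y_\nu\le e\,d(d-1).\tag{8}$$

Each column has at most $\ell$ nonzero entries, so (7) gives
$$n\le\sum_\nu\big(ex_\nu+(\ell-e)y_\nu\big).\tag{9}$$
Since $y_\nu\le x_\nu\le1$, Cauchy–Schwarz and (8) yield
$$n\le es+(\ell-e)\sqrt{e\,d(d-1)s}.$$

Also, for $0\le y\le x\le1$,
$$ex+(\ell-e)y\le e+\frac{\ell^2}{4e}\,xy .$$
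Indeed, both sides are affine in $x$. At $x=y$ the inequality says $(\ell y-2e)^2\ge0$, and at $x=1$ it says $(\ell-2e)^2y\ge0$. With (8) and (9), this gives $n\le es+\frac14\ell^2d(d-1)$.

Hence $n\le es+\kappa(\ell,s)$, contradicting (a).

### 5.4. Case (b)

By ampleness, any $j\le\ell$ of the $D_i$ meet in codimension $j$. Consider a column $\nu$ with $u\le\ell$ nonzero entries. If $u\le1$, put $t_\nu=0$. Otherwise put
$$t_\nu=\max_{2\le j\le u}\left(\frac{p_1\cdots p_j}{(d)_j}\right)^{1/(j-1)}.$$
Proposition 7, applied with a maximizing $j$ in each column, gives $\sum t_\nu\le1$.

For $u\ge2$ put $z_1=1$, $z_2=d(d-1)t_\nu$, and $z_j=(d-j+1)t_\nu$ for $3\le j\le u$. Then $p_1\cdots p_j\le z_1\cdots z_j$ for all $j\le u$. Using $z-p\ge p\log(z/p)$ and summation by parts, with $p_{u+1}=0$, we get
$$\sum_{i\le u}(z_i-p_i)\ge\sum_{j\le u}(p_j-p_{j+1})\log\frac{z_1\cdots z_j}{p_1\cdots p_j}\ge0 .$$

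So every column satisfies $\sum_ip_{i\nu}\le1+A\,t_\nu$, where $A=d(d-1)+\sum_{j=3}^\ell(d-j+1)$. By (7), $n\le s+A$, contradicting (b).

## 6. Case (c) and its sharpness

We construct $N^d$ independent sections that come within a bounded amount of violating (B). We then close the gap with $O(N^{d-1})$ linear conditions.

**Exponents.** The lattice $\Lambda=\{c\in\mathbb Z^n:D(c)\equiv0\}$ has rank $n-r$. By (4) it is orthogonal to $\sum_\nu w_\nu$. Hence
$$U=\{c\in\Lambda\otimes\mathbb R:\langle c,w_\nu\rangle=0\text{ for all }\nu\}$$
has dimension at least $n-r-(s-1)\ge d$. Choose a set $I$ of $d$ indices such that the projection $U\to\mathbb R^I$ is onto, and let $\psi$ be a linear section of this projection.

Choose $\rho$ so that every point of $\Lambda\otimes\mathbb R$ is within sup-distance $\rho$ of $\Lambda$. For $y\in\mathbb Z^I$, pick $c(y)\in\Lambda$ within distance $\rho$ of $\psi((2\rho+1)y)$. The projections of the $c(y)$ to $\mathbb Z^I$ are distinct, and
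$$|c(y)|=O(1+|y|),\qquad\langle c(y),w_\nu\rangle=O(1).$$

**Sections.** By ampleness there is a point $x\in\bigcap_{i\in I}D_i$. By general position it lies on no other $D_i$.

Fix $b$ such that $bD-K_X-dD_1$ is ample. By Kodaira vanishing, every divisor numerically equivalent to $bD$ is $0$-regular with respect to $D_1$, and hence base-point-free. Choose an effective divisor $F_y\sim bD-D(c(y))$ that avoids $x$.

Let $y$ range over $\{1,\dots,N\}^I$. Choose a positive integer $M=O(N)$ such that all the vectors $a(y)=(M-b)\mathbf 1+c(y)$ lie in $\mathbb N^n$. Let $\sigma_y$ be a section of $\mathcal O(MD)$ with divisor $D(a(y))+F_y$.

The $\sigma_y$ are linearly independent. At $x$ they are units times distinct monomials in local equations of the $D_i$, $i\in I$. A linear relation would put one of its monomials of least degree in the ideal generated by its other monomials. This is impossible because (5) is faithfully flat.

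There is a $\beta>0$, independent of $N$ and $y$, such that $\langle a(y),w_\nu\rangle\ge M|w_\nu|-\beta$ for all $\nu$. Thus the $N^d$-dimensional span of the $\sigma_y$ lies in $\mathcal I_\nu(M|w_\nu|-\beta)$ for every $\nu$.

**Extra vanishing.** Renumber the columns so that $w_1\ne0$, and let $j\le d$ be the number of its nonzero entries. Apply Lemma 5 to the corresponding divisors, with these entries as weights. Raising the threshold for $\nu=1$ from $M|w_1|-\beta$ to $M|w_1|+s\beta$ imposes
$$O(M^{j-1})\cdot O(M^{d-j})=O(N^{d-1})$$
conditions. For large $N$, a nonzero section in the span satisfies them. Its thresholds add up to $M|w|+\beta>\langle M\mathbf 1,\bar w\rangle$, contradicting (B).

So there is no bad matrix in any of the three cases, and Lemma 4 proves Theorem 2. ∎

**Sharpness.** In $\mathbb P^d_{\mathbb Q}$ take $n>d$ hyperplanes in general position, defined by the forms $x_1,\dots,x_d$ and $x_0+l_j(x_1,\dots,x_d)$ for $1\le j\le n-d$, with integer coefficients. Fix $a\in(\mathbb Z\setminus\{0\})^d$ and $0<\epsilon<1$.

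Tao and Ziegler [TZ] proved that, for any integer polynomials $P_j$ with $P_j(0)=0$, there are infinitely many integer pairs $(t,y)$ with $1\le y\le t^\epsilon$ such that all the $t+P_j(y)$ are prime. Apply this with $P_j(y)=l_j(a)y$. Let $P=(t:ya_1:\dots:ya_d)$, and let $S$ consist of $\infty$ and these primes. Then $|S|\le n-d+1$ and
$$N_S(P)\le d\epsilon\log t+O_a(1),\qquad h_D(P)\ge n(1-\epsilon)\log t-O_a(1).$$
Given any $C$ and any proper closed $Z$, choose $\epsilon$ small, and choose $a$ so that the line containing these points is not in $Z$. Then (1) fails at infinitely many points outside $Z$. So the range $s\le n-d$ for $r=1$ cannot be enlarged.

## 7. Proof of Theorem 1

Apply Theorem 2(a) or 2(b) with $\ell=m-1$ and $s=|S|$. In case (b), with $\ell=d-1$, the additive constant equals $\frac12d(3d-5)$. Since $N_S$ is bounded on $R$, we get
$$h_D(P)\ll1+\sum_{v\in S}\mu_v(P)\qquad(P\in R\setminus Z).\tag{10}$$

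Let $T$ be the finite set of points lying on at least $m$ of the $D_i$. Add to $Z$ the closures of the hypersurfaces $\phi_Q=\phi_Q(Q)$, for $Q\in T$. Extend each $v\in S$ to $\bar k$.

We have $\mu_v=\max_{|I|=m}\min_{i\in I}\lambda_{i,v}$. By the Nullstellensatz, this is $\ll1+\sum_{Q\in T}\lambda_{Q,v}$, where $\lambda_{Q,v}$ is a nonnegative local height for the point $Q$. As $\phi_Q$ is regular and nonzero at $Q$, it follows, as in [Le2, §3], that
$$\mu_v(P)\ll1+\sum_{Q\in T}\log^+\big|\phi_Q(P)/\phi_Q(Q)-1\big|_v^{-1}.$$

For $P\in R$, the values $\phi_Q(P)$ are $S'$-units for a computable finite set $S'$, and their heights are $\ll1+h_D(P)$. By (3), $\mu_v(P)\ll\log(2+h_D(P))$ on $R\setminus Z$.

All constants here are computable, so (10) bounds $h_D$ effectively on $R\setminus Z$. Since $D$ is ample, $R\setminus Z$ lies in a computable finite set. ∎

## 8. Proof of Theorem 3

Let $x\in R$ have large height $h$. All implied constants below are computable. Put
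$$\lambda_{i,v}=\log\frac{\max_j\|x_j\|_v}{\|x_i\|_v},$$
where the $\|\cdot\|_v$ are normalized to give absolute heights. The ratios $x_i/x_j$ are $S'$-units for a fixed computable $S'$, and
$$\sum_{v\in S}\lambda_{i,v}=h+O(1),\qquad h(x_i/x_j)=\tfrac12\sum_{v\in S}|\lambda_{i,v}-\lambda_{j,v}|+O(1).\tag{11}$$

**Step 1: separating scales.** Consider the $M=n|S|+n^2$ numbers $\lambda_{i,v}$ (for $v\in S$) and $h(x_i/x_j)$. One of the $M+1$ intervals $(h^{2^{-a-1}},h^{2^{-a}}]$, $1\le a\le M+1$, contains none of them. So there is a $B$ with
$$h^{2^{-M-2}}\le B\le h^{1/4}$$
such that each of these numbers is either *small* ($\le B$) or *large* ($>B^2$). For $h$ large, any of them that is $O(B)$ is small.

Write $i\sim j$ if $h(x_i/x_j)$ is small. This is an equivalence relation. For $v\in S$ let $I_v=\{i:\lambda_{i,v}\text{ is large}\}$. By (11), each $I_v$ is a union of equivalence classes, and the $I_v$ cover $\{1,\dots,n\}$. Any $q+1$ coordinates have no common zero on $V$, so $|I_v|\le q$ by the Nullstellensatz.

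**Step 2: matching.** Let $J_v$ be the set of indices that lie in $I_v$ and in no other $I_{v'}$. By (11), all elements of $J_v$ are equivalent. Every index contributes at least $2$ to the sum below, so
$$\sum_{v\in S}(|I_v|+|J_v|)\ge2n>q|S|.$$
Reindex the $J_v$ by a permutation of $S$ without fixed points. We find places $v\ne v'$ with $|I_v|+|J_{v'}|\ge q+1$.

Put $I=I_v$ and $J=J_{v'}$. These sets are disjoint, and $J$ is nonempty. Choose $j_0\in J$ and scale $x$ so that $x_{j_0}=1$. Then $h(x_j)\le B$ for $j\in J$, and
$$\log\|x_i\|_v\le B-B^2\quad(i\in I),\qquad\big|\log\|x_i\|_v\big|\le B\quad(i\notin I).\tag{12}$$

**Step 3: every $i\notin I$ is equivalent to $j_0$.** Let $i\notin I\cup J$. The coordinates indexed by $I\cup J$ have no common zero on $V$. Hence the homogeneous coordinate ring of $V$ is finite over the subring they generate. So some homogeneous polynomial $F(X_i;X_I,X_J)$, monic in $X_i$, vanishes on $V$. Only finitely many such polynomials are needed, and they can be computed in advance.

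Put $f(T)=F(T;0,x_J)$. This polynomial is monic, so it cannot vanish identically. This is what removes the difficulty noted in [BB]. Its degree is bounded, and its coefficients have height $O(B)$.

Since $F(x_i;x_I,x_J)=0$, (12) gives $|f(x_i)|_v\le\exp(-\delta B^2)$ for a fixed $\delta>0$. Extend $v$ to $\bar k$, factor $f$, and use (12) again. Some root $\alpha$ of $f$ satisfies
$$|\alpha/x_i-1|_v\le\exp(-\delta'B^2)$$
for a fixed $\delta'>0$. This root is nonzero, has bounded degree, and has height $O(B)$.

If $\alpha\ne x_i$, then (3) gives $B^2\ll B\log h$, which is false for large $h$. Hence $x_i=\alpha$. So $h(x_i)=O(B)$, and $i\sim j_0$.

**Step 4: conclusion.** The class of $j_0$ is contained in $I_{v'}$. By Step 3, $n-|I|\le|I_{v'}|\le q$. Thus $n-q\le|I|\le q$.

Let $x^0$ be obtained from $x$ by setting the coordinates in $I$ to zero. Let $H$ be one of the defining forms of $V$. Then $H(x^0)\in k$ has height $O(B)$ by Step 3. By (12) and $H(x)=0$, we also have $|H(x^0)|_v\le\exp(-\delta''B^2)$ for a fixed $\delta''>0$. For large $h$, the product formula forces $H(x^0)=0$. Therefore $x^0\in V$. ∎

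## References

[Au] P. Autissier, *Sur la non-densité des points entiers*, Duke Math. J. 158 (2011).

[Ba] P. Bajpai, *Effective methods for norm-form equations*, arXiv:2112.13441.

[BB] P. Bajpai and M. A. Bennett, *Effective $S$-unit equations beyond 3 terms: Newman's conjecture*, arXiv:2308.05162.

[CZ] P. Corvaja and U. Zannier, *On a general Thue's equation*, Amer. J. Math. 126 (2004).

[GP] N. Garcia-Fritz and H. Pasten, *A criterion for non-density of integral points*, arXiv:2311.17701.

[Ha] P. Habegger, *Effective height upper bounds on algebraic tori*, arXiv:1201.3255.

[Laz] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[LF1] S. Le Fourn, *A "tubular" variant of Runge's method in all dimensions, with applications to integral points on Siegel modular varieties*, arXiv:1611.09054.

[LF2] S. Le Fourn, *Tubular approaches to Baker's method for curves and varieties*, Algebra Number Theory 14 (2020).

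[Le1] A. Levin, *Variations on a theme of Runge: effective determination of integral points on certain varieties*, J. Théor. Nombres Bordeaux 20 (2008), 385–417.

[Le2] A. Levin, *Linear forms in logarithms and integral points on higher-dimensional varieties*, Algebra Number Theory 8 (2014), 647–687.

[Ma] E. M. Matveev, *An explicit lower bound for a homogeneous rational linear form in the logarithms of algebraic numbers II*, Izv. Math. 64 (2000), 1217–1269.

[Si] J. H. Silverman, *Arithmetic distance functions and height functions in Diophantine geometry*, Math. Ann. 279 (1987).

[TZ] T. Tao and T. Ziegler, *The primes contain arbitrarily long polynomial progressions*, Acta Math. 201 (2008).

[Yu] K. Yu, *$p$-adic logarithmic forms and group varieties III*, Forum Math. 19 (2007).
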